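\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sat}{\mathcal{S}}

\title{Quantum colourability and other homomorphism properties have sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a class of graphs which is closed under inverse homomorphisms and under attaching a triangle has a sharp threshold in $G(n,p)$, provided the threshold is $O(1/n)$. This extends theorems of Achlioptas and Friedgut and of Hatami and Molloy to infinite target graphs. For $k\ge3$ it gives sharp thresholds for quantum $k$-colourability, for orthogonal representations in dimension $k$, and for every level of the sum-of-squares relaxation of $k$-colourability. We also answer the question of Hatami and Molloy on disconnected targets, and determine which ordering constraint satisfaction problems have a sharp threshold.
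\end{abstract}

\section{Introduction}
In the random graph $G(n,p)$, the pairs of elements of $[n]=\{1,\dots,n\}$ are edges independently, each with probability $p$. Let $\A$ be a \emph{monotone} property of graphs, that is, one which cannot be destroyed by adding edges, and write
\[
\mu(p)=\Pr[G(n,p)\in\A].
\]
We say that $\A$, or its complement, has a \emph{sharp threshold} if for some $p^*=p^*(n)$ and all $0<\eps<1$,
\[
\mu((1-\eps)p^*)\to0\qquad\text{and}\qquad\mu((1+\eps)p^*)\to1 .
\]
Otherwise the threshold is \emph{coarse}. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ which takes edges to edges. We write $G\to H$ if one exists. Thus $G\to K_k$ means that $G$ is $k$-colourable. For $k=2$ short odd cycles make the threshold coarse, while for $k\ge3$ it is sharp by a theorem of Achlioptas and Friedgut \cite{AF}. Hatami and Molloy \cite{HM} showed that if $H$ is finite, connected and has an edge, then the threshold for $G(n,p)\to H$ is sharp exactly when $H$ contains a triangle. They left open whether connectivity is needed.

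Many variants of colouring are homomorphisms to \emph{infinite} graphs, in which the colours are vectors, sets or operators. For example, a \emph{quantum $k$-colouring} of $G$ is a family of orthogonal projections $P_{v,i}$, for $v\in V(G)$ and $i\in\mathbb Z_k$, on a non-zero finite-dimensional Hilbert space, such that
\begin{equation}\label{quantum}
\sum_i P_{v,i}=\mathrm{Id}\quad\text{for all }v,\qquad P_{u,i}P_{v,i}=0\quad\text{for all }uv\in E(G)\text{ and all }i .
\end{equation}
Such a family exists if and only if two entangled players can win the $k$-colouring game on $G$ with certainty \cite{CMNSW,MR}. The dimension is not bounded, and may grow with $n$. The theorems of \cite{AF,HM} do not apply to such targets. Neither does the recent criterion of Lee, Lee and Seo \cite{LLS}, which concerns satisfying a fixed proportion, smaller than one, of the constraints. The aim of this paper is to prove sharpness with no finiteness assumption on the set of colours.

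Friedgut \cite{Fr} proved that coarse thresholds are caused by subgraphs of bounded size. We use Bourgain's version of this fact \cite{Bo}; for the form below see also \cite{hunting} and \cite[Section 10.5]{OD}. Here $X_p$ contains each element of a finite set $X$ independently with probability $p$, and $\mu(p)=\Pr[X_p\in\A]$.

\begin{thm}[Bourgain]\label{bourgain}
For all $\alpha,K>0$ there are $\tau,p_0>0$ and $b\in\mathbb N$ with the following property. Let $\A$ be a monotone family of subsets of a finite set $X$, and let $p\le p_0$ satisfy $\alpha\le\mu(p)\le1-\alpha$ and $p\mu'(p)\le K$. Then, with probability at least $\tau$, the set $X_p$ contains a member of the family
\[
\{B\subseteq X:\ |B|\le b,\ \Pr[X_p\cup B\in\A]\ge\mu(p)+\tau\}.
\]
\end{thm}

The members of this family are called \emph{boosters}.

For $\rho\ge0$, the \emph{lollipop} $Q_\rho$ consists of a triangle and a path of length $\rho$ starting at one of its vertices. The other end of the path is the \emph{root}; in particular, $Q_0$ is a rooted triangle. To \emph{attach} $Q_\rho$ at a vertex $v$ of $G$ is to take a disjoint copy of $Q_\rho$ and identify its root with $v$. Our main result is the following.

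\begin{thm}\label{main}
Let $\C$ be a non-empty class of finite graphs such that:
\begin{itemize}
\item[(C1)] if $G\to G'$ and $G'\in\C$, then $G\in\C$;
\item[(C2)] for some $\rho\ge0$, attaching $Q_\rho$ at any vertex of a graph in $\C$ gives a graph in $\C$;
\item[(C3)] for some constant $C$, whp $G(n,C/n)\notin\C$.
\end{itemize}
Then membership in $\C$ has a sharp threshold.
\end{thm}

Condition (C2) cannot be omitted, as the bipartite graphs show. Nor can (C3), as the $K_4$-free graphs show. In terms of target graphs, the theorem reads as follows.

\begin{cor}\label{targets}
Let $H$ be a graph of any cardinality with at least one edge, such that whp $G(n,C/n)\not\to H$ for some constant $C$. If the vertices of $H$ are at bounded distance from the union of its triangles, then the property $G(n,p)\to H$ has a sharp threshold. If $H$ is vertex-transitive, the threshold is sharp if and only if $H$ contains a triangle.
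\end{cor}

The first assertion includes all finite connected graphs containing a triangle. Here are some further consequences. Definitions which have not yet been given appear in Section \ref{proofs}.

\begin{cor}\label{examples}
Let $k\ge3$ and $t\ge1$ be integers and let $\kappa\ge3$ be real. Each of the following properties has a sharp threshold, of order $1/n$.
\begin{itemize}
\item[(a)] Having a quantum $k$-colouring, or a commuting quantum $k$-colouring.
\item[(b)] Feasibility of the degree $2t$ sum-of-squares relaxation of $k$-colourability.
\item[(c)] Having a vector $\kappa$-colouring, or a strict vector $\kappa$-colouring.
\item[(d)] Having an orthogonal representation in $\mathbb R^k$, or in $\mathbb C^k$.
\item[(e)] Having fractional chromatic number at most $\kappa$.
\item[(f)] Having a homomorphism to the unit distance graph of $\mathbb R^{k-1}$.
\end{itemize}
\end{cor}

As in \cite{AF,HM}, we neither compute $p^*$ nor show that $np^*$ converges.

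In Corollary \ref{targets} it is not enough for $H$ to contain a triangle somewhere, even when $H$ is finite. This answers the question from \cite{HM} mentioned above. The proof is a short deduction from results of Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NO,NOW}.

\begin{thm}\label{disconnected}
There is a finite graph $H$ containing a triangle for which the property $G(n,p)\to H$ has a coarse threshold.
\end{thm}

The method is not restricted to graph homomorphisms. We use it to classify the ordering constraint satisfaction problems with a sharp threshold, for every arity. Goerdt \cite{Go} had proved sharpness for certain ordering constraints. We also obtain sharp thresholds for phylogenetic triplets and quartets, and for the Maker--Breaker non-$k$-colourability game.

\subsection{The Structure of the Paper}
Section \ref{pre} explains the argument and proves a general criterion for sharpness. In Section \ref{proofs} we deduce Theorem \ref{main} and its corollaries, and prove Theorem \ref{disconnected}. Orderings, phylogenetic trees and games are treated in Section \ref{more}.

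\section{Preliminaries}\label{pre}
The plan is as follows. If the threshold is coarse, Theorem \ref{bourgain} supplies a booster $B$ with at most one cycle in each component. We expose a bounded neighbourhood of $B$ and delete it, leaving a slightly smaller random graph. This kind of conditioning is used in \cite{AF} and by Letzter \cite{Le}. The neighbourhood can be folded so that its whole boundary goes to one vertex, a device which also appears in \cite{HM}.

We do not prescribe a colour for the boundary. Instead, we merge the boundary into a single vertex of large degree, the \emph{hub}, and let a colouring of the resulting graph choose its colour. By (C2), any choice extends to the deleted neighbourhood. Planting $B$ is therefore no more harmful than planting a star. But the random graph already contains many such stars, so planting another one has a negligible effect. Hence $B$ is not a booster after all.

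To cover Section \ref{more}, we work with constraints of any arity. Fix integers $r\ge2$ and $q\ge1$. A \emph{constraint} is an ordered $r$-tuple of distinct variables together with a \emph{type} in $[q]$. An \emph{instance} $I$ is a finite set of constraints, and $V(I)$ is the set of variables occurring in it. The random instance $I(n,p)$ contains each constraint on $[n]$ independently with probability $p$. We also allow the case of graphs, where $r=2$, $q=1$, the constraints are unordered pairs and $I(n,p)=G(n,p)$. The proofs apply to both cases word for word. With $a=qr^2$, each variable lies in at most $an^{r-1}$ constraints on $[n]$, and each pair of variables in at most $an^{r-2}$.

The \emph{incidence graph} of an instance joins each constraint to its variables. The instance is a \emph{forest} if this graph has no cycle, and a \emph{pseudoforest} if each of its components has at most one cycle.

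\begin{define}
Let $B$ be a non-empty instance and put $V_0=V(B)$. An \emph{$L$-extension} of $B$ is an instance $T$ built from $B$ in $L\ge0$ rounds. In round $i$ we add finitely many constraints, possibly none. Each consists of one variable of $V_{i-1}$ and $r-1$ new variables, and no two share a new variable. The new variables of the round form the set $V_i$. The \emph{boundary} of $T$ is $W=V_L$.

An instance $J$ \emph{fits} $T$ if the constraints of $J$ which meet $V(T)$ form a valid round $L+1$. In this case $J/W$ is obtained from $J$ by replacing all variables of $W$ by a single variable $w$, the hub.
\end{define}

\begin{define}
Let $\Sat$ be a class of instances closed under renaming variables and under taking subsets. It has the \emph{hub property} if it contains all forests and there is an $L\ge0$ such that
\[
J/W\in\Sat\quad\Longrightarrow\quad J\cup T\in\Sat
\]
whenever $T$ is an $L$-extension of a pseudoforest, $W$ is its boundary, and $J$ fits $T$.
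\end{define}

\subsection{Main Lemmas}
Throughout this subsection $p=c/n^{r-1}$, where $c=c(n)$, and $I=I(n,p)$. The first lemma is a standard second moment estimate.

\begin{lemma}\label{forest}
Let $c_0>0$ and $M$ be fixed, and suppose that $c\ge c_0$. Let $\A$ be a property of instances which is invariant under renaming variables, and let $S$ be a forest on $[n]$ with at most $M$ constraints. Then, uniformly in $\A$ and $S$,
\[
\big|\Pr[I\cup S\in\A]-\Pr[I\in\A]\big|=O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $X$ count the copies of $S$ in $I$, and let $S'$ be a uniformly random copy of $S$ on $[n]$, independent of $I$. The law of $I\cup S'$ has density $X/\Ex X$ with respect to that of $I$. By invariance, $\Pr[I\cup S\in\A]=\Pr[I\cup S'\in\A]$. By the Cauchy--Schwarz inequality, the difference in the lemma is thus at most $\sqrt{\operatorname{Var}X}/\Ex X$. Sorting pairs of copies by their common constraints gives
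\begin{equation}\label{variance}
\frac{\operatorname{Var}X}{(\Ex X)^2}\le\sum_{\emptyset\ne S_0\subseteq S}\Pr[S'\cap S=S_0]\,p^{-|S_0|}
=O\Big(\sum_{\emptyset\ne S_0\subseteq S}n^{-|V(S_0)|}p^{-|S_0|}\Big).
\end{equation}
A non-empty forest $S_0$ has $|V(S_0)|\ge(r-1)|S_0|+1$, so each term is $O(1/n)$.
\end{proof}

Next we describe the neighbourhood of a fixed non-empty instance $B$ on $[n]$. Put $V_0=V(B)$. For $i=1,\dots,L+1$, let $F_i$ be the set of constraints of $I$ which meet $V_{i-1}$ but meet no $V_j$ with $j<i-1$. Let $V_i=V(F_i)\setminus V_{i-1}$. Then $F=F_1\cup\dots\cup F_{L+1}$ is the set of all constraints of $I$ which meet $U=V_0\cup\dots\cup V_L$. Note that $F$ determines all the sets $F_i$ and $V_i$. Call $F$ \emph{$M$-good} if $|F|\le M$ and $F_1,\dots,F_{L+1}$ are the rounds of an $(L+1)$-extension of $B$.

\begin{lemma}\label{explore}
Let $B$, $L$, $C$ and $\eta>0$ be fixed, and suppose that $c\le C$.
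\begin{itemize}
\item[(i)] Given $F$, the instance $I\setminus F$ contains each constraint on $[n]\setminus U$ independently with probability $p$, and contains no other constraint.
\item[(ii)] There is an $M$ such that, for all large $n$, the set $F$ is $M$-good with probability at least $1-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F^*$ be a possible value of $F$, and let $U^*$ be the corresponding value of $U$. The event $F=F^*$ says precisely that the constraints of $I$ meeting $U^*$ are those of $F^*$. It is independent of the constraints which avoid $U^*$. This proves (i).

For (ii), condition on $F_1,\dots,F_{i-1}$ and put $s=|V_{i-1}|$. The candidates for $F_i$ have not yet been examined, so the conditional expectation of $|F_i|$ is at most $aCs$. Also $|V_i|\le(r-1)|F_i|$. By induction, $\Ex|F|=O(1)$. By Markov's inequality we can choose $M$ with $\Pr[|F|>M]\le\eta/2$.

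The set $F_i$ fails to be a valid round only if one of its constraints contains two variables of $V_{i-1}$, or two of its constraints share a variable outside $V_{i-1}$. The conditional probability of this is at most
\[
s^2\,an^{r-2}p+s^2n\,(an^{r-2}p)^2=O(s^2/n).
\]
If $|F|\le M$ then $s\le|V_0|+rM$. Hence the probability that $|F|\le M$ and some round is invalid is $O(1/n)$.
\end{proof}

We can now prove the criterion.

\begin{lemma}\label{criterion}
Let $\Sat$ have the hub property, and suppose that whp $I(n,C/n^{r-1})\notin\Sat$ for some constant $C$. Then membership in $\Sat$ has a sharp threshold, of order $n^{1-r}$.
\end{lemma}

\begin{proof}
Let $\A$ be the complement of $\Sat$, and let $\mu(p)=\Pr[I(n,p)\in\A]$. A cycle of the incidence graph passes through $\ell$ distinct variables and $\ell$ distinct constraints, for some $\ell\ge2$. Since forests lie in $\Sat$,
\begin{equation}\label{cycles}
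\mu(c/n^{r-1})\le\Pr[I\text{ is not a forest}]\le\sum_{\ell\ge2}n^\ell(an^{r-2}p)^\ell=\sum_{\ell\ge2}(ac)^\ell .
\end{equation}
So for each $\alpha>0$ there is a $c_0>0$ such that, for large $n$,
\begin{equation}\label{range}
\alpha\le\mu(c/n^{r-1})\le1-\alpha\quad\Longrightarrow\quad c_0\le c\le C .
\end{equation}
For large $n$ define $p^*$ by $\mu(p^*)=1/2$. By \eqref{range}, $p^*=\Theta(n^{1-r})$.

Suppose that the threshold is coarse. Then there are $\alpha,\eps>0$ such that, for infinitely many $n$, we have $\alpha\le\mu\le1-\alpha$ on an interval of the form $[p_1,(1+\eps)p_1]$. From now on we consider only these $n$. The mean value theorem, in the variable $\log p$, gives a point $p=c/n^{r-1}$ of the interval with $p\mu'(p)\le1/\log(1+\eps)$. By \eqref{range}, $c_0\le c\le C$. Let $\tau$ and $b$ be given by Theorem \ref{bourgain}.

Consider a connected instance with $e$ constraints and $v$ variables which is not a pseudoforest. Its incidence graph has more edges than vertices, so $v\le(r-1)e-1$. The expected number of its copies in $I$ is therefore $O(1/n)$. Thus whp every subset of $I$ of size at most $b$ is a pseudoforest. It follows from Theorem \ref{bourgain} that, for large $n$, there is a pseudoforest $B$ with $|B|\le b$ and
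\begin{equation}\label{boost}
\Pr[I\cup B\in\A]\ge\mu(p)+\tau .
\end{equation}
In particular $B\ne\emptyset$. After renaming variables and passing to a subsequence, we may assume that $B$ does not depend on $n$.

Take $L$ from the hub property, and apply Lemma \ref{explore} with $\eta=\tau/2$. Condition on an $M$-good value of $F$, and put
\[
T=B\cup F_1\cup\dots\cup F_L,\qquad I_0=I\setminus F,\qquad J=F_{L+1}\cup I_0 .
\]
Then $T$ is an $L$-extension of $B$, with variable set $U$ and boundary $W=V_L$. The instance $J$ fits $T$, and $J\cup T=I\cup B$.

Use a fixed variable of $B$ as the hub $w$. This is allowed because no variable of $B$ occurs in $J$ outside $W$. Then $J/W=S\cup I_0$, where $S=F_{L+1}/W$ consists of at most $M$ constraints, any two of which share only $w$. So $S$ is a forest, and it is determined by $F$. Let $I'$ be an independent copy of $I$. Then
\[
\Pr[I\cup B\in\A\mid F]\le\Pr[S\cup I_0\in\A\mid F]\le\Pr[S\cup I'\in\A\mid F]\le\mu(p)+O(n^{-1/2}).
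\]
The first inequality is the hub property. The second follows from Lemma \ref{explore}(i) and monotonicity. The third is Lemma \ref{forest}. Averaging over $F$, we find that $\Pr[I\cup B\in\A]\le\mu(p)+\tau/2+o(1)$, which contradicts \eqref{boost}.
\end{proof}

The last lemma serves to check (C3). A \emph{vector $\kappa$-colouring} of a graph assigns a unit vector $z_v$ in a real Hilbert space to each vertex, so that $\langle z_u,z_v\rangle\le-1/(\kappa-1)$ for every edge $uv$. It is \emph{strict} if equality holds on every edge \cite{KMS}. Up to the constant, the lemma is due to Coja-Oghlan \cite{CO}. We include a short proof by Grothendieck's inequality, in the manner of \cite{GV}.

\begin{lemma}\label{vector}
Let $\kappa\ge2$ and $C=100\kappa^2$. Then whp $G(n,C/n)$ has no vector $\kappa$-colouring.
\end{lemma}

\begin{proof}
Let $p=C/n$ and let $A$ be the adjacency matrix. For $x,y\in\{-1,1\}^n$, the sum $\sum_{u<v}(x_uy_v+x_vy_u)(p-A_{uv})$ has independent centred terms, each bounded by $2$, and its variance is at most $2Cn$. By Bernstein's inequality it exceeds $4\sqrt C\,n$ with probability at most $e^{-2n}$. A union bound shows that whp
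\[
\max_{x,y\in\{-1,1\}^n}\sum_{u,v}(p-A_{uv})x_uy_v\le4\sqrt C\,n+C .
\]
Grothendieck's inequality states that replacing the signs by unit vectors increases such a maximum by a factor of at most $2$. On the other hand, whp the graph has $(1+o(1))Cn/2$ edges, and then a vector $\kappa$-colouring would satisfy
\[
\sum_{u,v}(p-A_{uv})\langle z_u,z_v\rangle=p\Big\|\sum_vz_v\Big\|^2-2\sum_{uv\in E}\langle z_u,z_v\rangle\ge(1+o(1))\frac{Cn}{\kappa-1}.
\]
This is impossible, since $C/(\kappa-1)>8\sqrt C$.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By (C1), the class $\C$ contains $K_1$ and is closed under isomorphisms and subgraphs, and isolated vertices do not affect membership. We may therefore regard it as a class of instances. By (C2) it contains $Q_\rho$, so by (C1) it contains all $3$-colourable graphs, including all forests. In view of (C3) and Lemma \ref{criterion}, it remains to prove the implication in the hub property. We take $L=\rho+2$.

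Let $T$ be an $L$-extension of a pseudoforest $B$, with layers $V_0,\dots,V_L=W$. Let $J$ fit $T$, and suppose that $J/W\in\C$. We regard the hub $w$ as a vertex of $J/W$ even if it is isolated. Let $G'$ be obtained from $J/W$ by attaching $Q_\rho$ at $w$. Then $G'\in\C$, so it suffices to construct a homomorphism $\varphi:J\cup T\to G'$.

A pseudoforest is $3$-colourable, so we can define $\varphi$ on $V_0$ as a homomorphism from $B$ to the triangle of the lollipop. Any two vertices of a triangle, equal or not, are joined by a walk of length exactly $2$. Hence for each $x\in V_0$ the lollipop contains a walk
\[
\varphi(x)=y_{x,0},\ y_{x,1},\ \dots,\ y_{x,L}=w
\]
of length exactly $\rho+2$. Each $v\in V_i$ descends from a unique $x\in V_0$, and we put $\varphi(v)=y_{x,i}$. This maps the edges of $T$ to edges, and sends all of $W$ to $w$.

Finally, let $\varphi$ be the identity outside $V(T)$. The edges of $J$ meet $V(T)$ only in $W$, so they are mapped to the corresponding edges of $J/W$. Thus $\varphi$ is a homomorphism, and $J\cup T\in\C$.
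\end{proof}

\begin{proof}[Proof of Corollary \ref{targets}]
The class of finite graphs which map to $H$ satisfies (C1) and (C3). Suppose that every vertex $h$ of $H$ is within distance $\rho$ of a triangle. Walk from $h$ to that triangle, and continue around it until exactly $\rho$ steps have been made. This gives a homomorphism $Q_\rho\to H$ which sends the root to $h$. So (C2) holds, and Theorem \ref{main} applies.

If $H$ is vertex-transitive and contains a triangle, we can take $\rho=0$. If $H$ is triangle-free, then every forest maps to $H$ and no graph containing a triangle does. For each fixed $0<c<1$, the graph $G(n,c/n)$ is of either kind with probability bounded away from $0$. The threshold is therefore coarse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In every case (C1) follows by composing with the homomorphism. We check (C2) with $\rho=0$, writing $w,w',w''$ for the attached triangle, where $w$ is the root. For (C3) we produce a vector colouring and apply Lemma \ref{vector}. Let $s_i$, for $i\in\mathbb Z_k$, be unit vectors with pairwise inner products $-1/(k-1)$.

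(a) A \emph{commuting} quantum $k$-colouring is a family of projections satisfying \eqref{quantum} in a unital $C^*$-algebra with a tracial state \cite{PSSTW}. In both versions the projections act on a non-zero Hilbert space. Projections summing to the identity are mutually orthogonal, so $P_{v,i}P_{v,j}=0$ for $i\ne j$. As $k\ge3$, we may extend a colouring by $P_{w',i}=P_{w,i+1}$ and $P_{w'',i}=P_{w,i+2}$.

Now fix a unit vector $\psi$ and put $z_v=\sum_is_i\otimes P_{v,i}\psi$. Then
\begin{equation}\label{simplex}
\langle z_u,z_v\rangle=-\frac1{k-1}+\frac k{k-1}\sum_i\langle P_{u,i}\psi,P_{v,i}\psi\rangle .
\end{equation}
This equals $1$ if $u=v$, and $-1/(k-1)$ if $uv$ is an edge. Regarding the space as a real Hilbert space, we have a vector $k$-colouring.

(b) Take commuting indeterminates $x_{v,i}$, and call the following polynomials \emph{axioms}:
\[
\sum_ix_{v,i}-1,\qquad x_{v,i}^2-x_{v,i},\qquad x_{v,i}x_{v,j}\ \ (i\ne j),\qquad x_{u,i}x_{v,i}\ \ (uv\in E).
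\]
The relaxation is \emph{feasible} if there is a linear functional $\Lambda$ on the real polynomials of degree at most $2t$ such that $\Lambda(1)=1$, $\Lambda(f^2)\ge0$ whenever $\deg f\le t$, and $\Lambda$ vanishes on all multiples of axioms in its domain.

The substitution $x_{w',i}\mapsto x_{w,i+1}$, $x_{w'',i}\mapsto x_{w,i+2}$ takes axioms to axioms and does not increase degrees. Composing $\Lambda$ with it proves (C2). For (C3), the form $(f,g)\mapsto\Lambda(fg)$ is positive semidefinite on the polynomials of degree at most $1$. In the associated Euclidean space put $z_v=\sum_is_i\otimes x_{v,i}$. Then \eqref{simplex} holds with summands $\Lambda(x_{u,i}x_{v,i})$, and again gives a vector $k$-colouring.

(c) As $\kappa\ge3$, there are three unit vectors with pairwise inner products $-1/(\kappa-1)$. After enlarging the space and rotating, we may take one of them to be $z_w$. This proves (C2), and (C3) is Lemma \ref{vector} itself.

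(d) An \emph{orthogonal representation} assigns a unit vector $x_v$ to each vertex, so that adjacent vertices receive orthogonal vectors. As $k\ge3$, the vector $x_w$ belongs to an orthonormal triple. The matrices $z_v=(x_vx_v^*-\mathrm{Id}/k)/\sqrt{1-1/k}$ form a vector $k$-colouring under the trace inner product.

(e) The fractional chromatic number is at most $\kappa$ if and only if the vertices can be assigned sets $A_v\subseteq[0,\kappa)$ of measure $1$, with adjacent vertices receiving disjoint sets. As $\kappa\ge3$, the complement of $A_w$ contains two disjoint sets of measure $1$. The functions $z_v=(\mathbf 1_{A_v}-1/\kappa)/\sqrt{1-1/\kappa}$ form a vector $\kappa$-colouring in $L^2[0,\kappa)$.

(f) Every point of $\mathbb R^{k-1}$ is a vertex of a unit equilateral triangle. A periodic colouring of small cubes shows that the unit distance graph has a finite chromatic number $m$. A graph which maps to it is $m$-colourable, and so has a vector $m$-colouring.
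\end{proof}

\begin{proof}[Proof of Theorem \ref{disconnected}]
We quote two facts about graph classes of \emph{bounded expansion}. The definition will not be needed.
\begin{itemize}
\item For every $d>0$ there is a class of bounded expansion, closed under subgraphs, which whp contains $G(n,d/n)$ \cite{NOW}.
\item For every class of bounded expansion there is a finite triangle-free graph $U$ such that all triangle-free members of the class map to $U$. This is the case of $K_3$ in the restricted duality theorem of \cite{NO}.
\end{itemize}
Take the class given by $d=8$ and the corresponding graph $U$. Let $H$ be the disjoint union of $U$ and $K_3$. Fix $c\in[7,8]$ and let $G=G(n,c/n)$. Whp $G$ belongs to the class, and it is triangle-free with probability $e^{-c^3/6}+o(1)$. So $\Pr[G\to H]$ is bounded away from $0$.

Write $G=G_1\cup G_2$, where $G_1=G(n,6/n)$ and $G_2$ is an independent random graph with edge probability at least $1/n$. Whp $G_1$ is not $3$-colourable, by the usual first moment bound: it has $(3+o(1))n$ edges, and $3(2/3)^3<1$. Also whp $G_1$ has a component on at least $n/2$ vertices, and each other component has at most one cycle. The large component is then not $3$-colourable. With probability at least $1-e^{-1/48}-o(1)$, the graph $G_2$ has a triangle inside its vertex set. In that case some component of $G$ maps neither to $K_3$ nor to $U$.

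Thus $\Pr[G\to H]$ is bounded away from $0$ and $1$ for every $c\in[7,8]$, and the threshold is coarse.
\end{proof}

\section{Sharpness for orderings, phylogenetic trees and games}\label{more}

An \emph{ordering problem} is given by non-empty sets $R_1,\dots,R_q$ of linear orders on $[r]$, at least one of which omits some order. A linear order on the variables satisfies the constraint $(x_1,\dots,x_r)$ of type $j$ if the order it induces on the positions $1,\dots,r$ belongs to $R_j$. Betweenness and cyclic ordering are examples. We say that $R_j$ \emph{fixes a pair} if there are positions $s\ne t$ such that $s$ precedes $t$ in every member of $R_j$.

\begin{thm}\label{ordering}
For an ordering problem, satisfiability of $I(n,p)$ has a sharp threshold if and only if no $R_j$ fixes a pair.
\end{thm}

\begin{proof}
Let $p=c/n^{r-1}$. We first show that whp $I$ is unsatisfiable when $c$ is a large constant. Fix an order $\pi$ omitted by some $R_j$. Cut a linear order on $[n]$ into $r$ consecutive blocks, each of size at least $\lfloor n/r\rfloor$. A constraint of type $j$ which takes one variable from each block, in the pattern $\pi$, is violated. There are at most $r^n$ ordered partitions into blocks. So the probability of satisfiability is at most $r^n(1-p)^{\lfloor n/r\rfloor^r}$, which tends to $0$ if $c>r^r\log r$.

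If at most one variable of a constraint has been ordered so far, the others can be inserted so as to satisfy it. Hence all forests are satisfiable.

Suppose that no $R_j$ fixes a pair. Then such an insertion is also possible when two variables have been ordered. Given a pseudoforest, first order the variables on the cycles of its incidence graph arbitrarily. A constraint on a cycle contains exactly two of them, and its other variables lie in no other constraint on a cycle. We can therefore satisfy these constraints one by one. The remaining constraints can be listed so that each has at most one variable already ordered. Thus every pseudoforest is satisfiable.

We now verify the hub property with $L=0$, so that $T$ is a pseudoforest and $W=V(T)$. Take an order satisfying $J/W$, and replace $w$ by a consecutive block consisting of $W$, ordered so as to satisfy $T$. Each constraint of $J$ has at most one variable in $W$, so its pattern is unchanged. Hence $J\cup T$ is satisfiable, and the threshold is sharp by Lemma \ref{criterion}.

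Conversely, suppose that $R_j$ fixes the pair $(s,t)$. Let $S$ consist of two constraints of type $j$ which share exactly two variables $x,y$, occupying positions $s,t$ in the first and $t,s$ in the second. Then $S$ is unsatisfiable and $|V(S)|=2(r-1)$. The estimate \eqref{variance} holds for any fixed instance. For fixed $c>0$ it gives $\operatorname{Var}X=O((\Ex X)^2)$, where $X$ counts the copies of $S$. So $\Pr[X>0]\ge(\Ex X)^2/\Ex X^2$ is bounded away from $0$. By \eqref{cycles}, $I$ is a forest with probability at least $1/2$ for all small enough $c$. The threshold is therefore coarse.
\end{proof}

In phylogenetic problems the variables are to be arranged as the leaves of a rooted binary tree. The \emph{triplet} $xy|z$ is satisfied if the lowest common ancestor of $x$ and $y$ is not an ancestor of $z$. The \emph{quartet} $xy|zu$ is satisfied if the path from $x$ to $y$ is disjoint from the path from $z$ to $u$.

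\begin{thm}
Satisfiability of random triplets, and of random quartets, has a sharp threshold.
\end{thm}

\begin{proof}
Draw a satisfying tree in the plane and order its leaves from left to right. The triplet $xy|z$ excludes $x<z<y$, and the quartet $xy|zu$ excludes $x<z<y<u$. By the first paragraph of the previous proof, whp $I(n,C/n^{r-1})$ is unsatisfiable for large $C$.

Inserting leaves does not affect constraints on earlier leaves. We claim that a constraint with at most two variables already placed can be satisfied by inserting the others. By inserting variables arbitrarily, we may assume that exactly two are placed. By symmetry these are $x,y$ or $x,z$. In the first case, join the old tree at a new root to the leaf $z$, or, for a quartet, to a tree with the two leaves $z,u$. In the second case, insert $y$ as the sibling of $x$ and, for a quartet, $u$ as the sibling of $z$. This proves the claim. As before, it follows that all pseudoforests are satisfiable.

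The hub property holds with $L=0$: in a tree satisfying $J/W$, replace the leaf $w$ by a tree satisfying $T$. Each constraint of $J$ has at most one variable in $W$, so it remains satisfied. Lemma \ref{criterion} completes the proof.
\end{proof}

Finally, consider the \emph{$(m:b)$ non-$k$-colourability game} on a graph $G$; see \cite{HKSS}, and \cite{SS} for games on random boards. In each round Maker claims $m$ free edges and then Breaker claims $b$ free edges, until none remain. Maker wins if her edges form a graph which is not $k$-colourable. As in every Maker--Breaker game, being a win for Maker is a monotone property of $G$.

\begin{thm}
For all fixed $k\ge3$ and $m,b\ge1$, Maker's win in this game on $G(n,p)$ has a sharp threshold.
\end{thm}

\begin{proof}
Let $\Sat$ be the class of graphs on which Breaker wins. It contains all forests. We verify the hub property with $L=2$. Let $J$ fit $T$, and suppose that Breaker wins on $J/W$. No two edges of $J$ meeting $W$ share a vertex outside $W$, so the edges of $J$ correspond bijectively to those of $J/W$.

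On the board $J\cup T$, Breaker follows his winning strategy in an imaginary game on $J/W$. When Maker claims an edge which is free in the imaginary game, he records it there. When she claims any other edge, he credits her with an arbitrary free edge of the imaginary game instead. His replies are then always available on the real board. Once the imaginary game ends, he plays arbitrarily.

Let $J'\subseteq J$ be the edges held by Maker at the end of the imaginary game. Her real graph is contained in $J'\cup T$. The graph $J'$ fits $T$, and $J'/W$ is $k$-colourable. The proof of Theorem \ref{main}, applied to the $k$-colourable graphs with $\rho=0$, shows that $J'\cup T$ is $k$-colourable. So Breaker wins on $J\cup T$.

It remains to show that whp Maker wins on $G(n,C/n)$ for large $C$. By Chernoff's inequality and a union bound, whp every set of $\lceil n/k\rceil$ vertices spans at least $Cn/(4k^2)$ edges. Beck's criterion \cite{Be} states that a player claiming $m$ elements per round, against an opponent claiming $b$, can take an element of every set in a family $\mathcal F$ provided that
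\[
\sum_{A\in\mathcal F}(1+m)^{-|A|/b}<\frac1{1+m}.
\]
For the edge sets spanned by $\lceil n/k\rceil$ vertices, the sum is at most $2^n(1+m)^{-Cn/(4k^2b)}$, which is $o(1)$ for large $C$. Maker can therefore build a graph with no independent set of size $\lceil n/k\rceil$, and such a graph is not $k$-colourable. Lemma \ref{criterion} now applies.
\end{proof}

\end{document}
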